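\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}

\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\sF}{{\mathscr F}}
\newcommand{\sM}{{\mathscr M}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\QCoh}{\operatorname{QCoh}}
\newcommand{\Mod}{\operatorname{mod}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Mirror symmetry for the four-torus from triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
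We give a short proof of the theorem of Abouzaid and Smith that the split-closed derived Fukaya category of the standard 4-torus is equivalent to the derived category of the square of the Tate curve. The only holomorphic curves we count are triangles bounded by affine planes. No higher product is computed, and we make no use of quilts, open-closed maps, family Floer theory, or mirror symmetry for the 2-torus.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Tori provided the first test of Kontsevich's homological mirror symmetry conjecture \cite{Ko}. Counting the triangles bounded by linear Lagrangians reproduces the multiplication of theta functions, a calculation developed by Polishchuk and Zaslow \cite{PZ} for the elliptic curve, and by Fukaya \cite{Fu} and Kontsevich-Soibelman \cite{KS} for abelian varieties. Two things separate this calculation from an equivalence of triangulated categories: one must control the higher products, and one must show that the linear Lagrangians split-generate. Abouzaid and Smith \cite{AS} did both for the four-torus. They first treat the two-torus, using Polishchuk's classification of $A_\infty$-structures \cite{Po} and the exact triangle of a Dehn twist. They then pass to the product by means of an $A_\infty$-functor which counts holomorphic quilts, To\"en's description of $dg$-functors, and a comparison of quantum with Hochschild cohomology.

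Other routes have appeared since. Once the derived category has been embedded in the Fukaya category, split-generation follows from theorems of Perutz-Sheridan \cite{PS}, Ganatra \cite{Ga} and Sanda \cite{Sa}. These rest on open-closed maps and on Abouzaid's criterion \cite{Ab10}, and the embedding has to be supplied separately. Family Floer theory \cite{Ab17,Ab21} embeds the Fukaya category in a category of analytic sheaves, at the cost of new moduli spaces and of Floer theory with Banach coefficients. For the two-torus there are also proofs by Lekili-Perutz \cite{LP} and Rho \cite{Rho}.

The observation behind this paper is that the count of triangles and its first derivative already give the embedding, and that split-generation then follows by classical arguments. To state the result, let
\[
\Lambda=\Big\{\sum_{i\geq 0}a_iq^{t_i}\ \Big|\ a_i\in\bC,\ t_i\in\bR,\ t_i\to\infty\Big\}
\]
be the Novikov field, and let $E$ be the Tate curve, the elliptic curve over $\Lambda$ with analytification $\Lambda^*/q^{\bZ}$. We write $D^b$ for the bounded derived category of coherent sheaves and $D^\pi\sF$ for the split-closed derived Fukaya category. The torus $T^{2n}=\bR^{2n}/\bZ^{2n}$ carries the form $\omega=\sum_s dx_s\wedge dy_s$.

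\begin{thm}[Abouzaid-Smith]\label{thm:hms}
The $\Lambda$-linear triangulated categories $D^\pi\sF(T^4)$ and $D^b(E\times E)$ are equivalent.
\end{thm}

The proof has three steps. First, the triangles give a functor $\Psi$ from the whole Fukaya category to complexes of sheaves, which takes a sequence of linear tori $L_k$ to the powers of an ample line bundle.

Second, Poincar\'e duality and a dimension count show that $\Psi$ is fully faithful on these tori as soon as it does not kill the top class of $HF^*(L_0,L_0)$. Since $H^*(\cO)$ is generated in degree one, it is enough that $\Psi$ should surject onto $H^1(\cO)$. We check this by deforming the trivial local system on $L_0$ to first order. Thus the group $H^1(\cO)$, whose non-vanishing puts abelian surfaces outside the scope of \cite{Po}, is what makes the present proof work.

Third, the same duality shows that a connected Lagrangian is either split-generated by the $L_k$ or orthogonal to them. In $T^4$ an orthogonal Lagrangian would be a null-homologous torus, and such a torus bounds a holomorphic disc for every almost complex structure.

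\begin{rem}
To our knowledge the second step is new; the others adapt known ideas. Recovering the homogeneous coordinate ring from the $L_k$ is a proposal of Seidel, carried out by Zaslow and Aldi-Zaslow \cite{Za,AZ}. A functor of the same kind as $\Psi$ is sketched, at the level of cohomology, in the introduction to \cite{Ab06}. Unipotent local systems appear as mirrors of unipotent bundles in \cite{PZ}, and their exact triangles are discussed in \cite[Appendix B]{Ha}. The dichotomy in the third step is the familiar fact that an admissible subcategory of a Calabi-Yau category is an orthogonal summand, cf.\ \cite{Br}, and the idea that smoothness forces generation is that of \cite{Ga,Sa}. Lifting null-homologous tori to a covering space is borrowed from \cite[Section 9.1]{AS}. We use the definition of the Fukaya category in \cite{AS}, but none of the new results of that paper. The standard facts that we quote are stated in Sections \ref{sec:fukaya} and \ref{sec:sheaves}.
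\end{rem}

Only the exclusion of orthogonal Lagrangians is special to dimension four. The Appendix gives a second argument for it, which recovers \cite[Corollary 1.4]{AS} for the category $\sF_{so}$ of strictly unobstructed Lagrangians.

\begin{cor}\label{cor:high}
For every $n\geq1$, the $\Lambda$-linear triangulated categories $D^\pi\sF_{so}(T^{2n})$ and $D^b(E^n)$ are equivalent.
\end{cor}

\section{The Fukaya category}\label{sec:fukaya}

The dimension $n$ is arbitrary until Section \ref{subsec:proof}. We identify $\bR^{2n}$ with $\bC^n$ and grade $T^{2n}$ by the constant complex volume form. A \emph{brane} is a closed connected oriented Lagrangian submanifold $L\subset T^{2n}$ with a grading, a spin structure, and a compatible almost complex structure $J_L$ for which $L$ bounds no non-constant holomorphic disc. Branes are the objects of a $\bZ$-graded, cohomologically unital $A_\infty$-category $\sF=\sF_{so}(T^{2n})$ over $\Lambda$. When $n=2$, a generic $J_L$ will do for any given Lagrangian of Maslov class zero, and $\sF$ is by definition the Fukaya category $\sF(T^4)$; see \cite{Se15} and \cite[Section 3]{AS}. Admitting disconnected Lagrangians would only add direct sums.

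The operations $\mu^r$ count rigid perturbed holomorphic polygons with weights $\pm q^{\mathrm{energy}}$, where the energy of an unperturbed polygon is its symplectic area. Up to quasi-isomorphism the result is independent of the perturbation data. These are chosen by induction on the number of corners \cite[Section 9]{Se08}, so regular data for strips and triangles may be prescribed in advance. We need two standard properties of Floer cohomology, for branes $K$ and $L$; see \cite{Fl} and \cite[Sections 8 and 12]{Se08}.

\begin{itemize}
\item[(F1)] $HF^*(K,L)$ is finite-dimensional, with Euler characteristic $\pm[K]\cdot[L]$, and $HF^*(L,L)\cong H^*(L;\Lambda)$ as graded vector spaces.
\item[(F2)] The product $HF^{n-p}(L,K)\otimes HF^p(K,L)\to HF^n(K,K)\cong\Lambda$ is a perfect pairing.
\end{itemize}

Let $\Mod(\sF)$ be the $dg$-category of cohomologically unital right $A_\infty$-modules. We identify a brane $L$ with its Yoneda module $CF^*(-,L)$; this does not change the cohomology of morphism spaces \cite[Lemma 2.12]{Se08}. Then $D^\pi\sF$ is the subcategory of $H^0(\Mod(\sF))$ \emph{split-generated} by the branes, that is, their closure under shifts, cones and direct summands. Idempotents split in $D^\pi\sF$ \cite[Section 4]{Se08}.

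For a fixed brane $K$, the pairing in (F2) is defined for all $L\in D^\pi\sF$, and is natural in $L$. By the five lemma it is perfect for all such $L$.

Finally we recall a classical existence theorem of Gromov \cite{Gr}, in the form which follows from Chekanov's energy estimate \cite{Ch}.

\begin{thm}\label{thm:gromov}
Let $(W,\omega,J)$ be geometrically bounded, for instance a covering space of a closed symplectic manifold with the lift of a compatible almost complex structure. If a closed Lagrangian $L\subset W$ can be displaced from itself by a compactly supported Hamiltonian isotopy, then $W$ contains a non-constant $J$-holomorphic sphere, or a non-constant $J$-holomorphic disc with boundary on $L$.
\end{thm}

\section{Sheaves on powers of the Tate curve}\label{sec:sheaves}

\subsection{Theta functions}
Put $X=E^n$. Analytically $X=G/q^{\bZ^n}$, where $G=(\Lambda^*)^n$, and the analytic functions on $G$ are the everywhere convergent Laurent series in $z=(z_1,\dots,z_n)$. There is an ample line bundle $\cO(1)$ on $X$, an exterior product of line bundles of degree one, such that $R_d=H^0(X,\cO(d))$ is the space of analytic functions on $G$ satisfying
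\begin{equation}\label{eq:auto}
f(q^mz)=q^{-d|m|^2/2}z^{-dm}f(z),\qquad m\in\bZ^n;
\end{equation}
see \cite[Chapters 5 and 6]{FP}. Comparing Laurent coefficients, one finds that for $d>0$ a basis of $R_d$ is given by
\[
\theta_{d,a}=\sum_{u\in a+\bZ^n}q^{d|u|^2/2}z^{du},\qquad a\in\tfrac1d\bZ^n/\bZ^n .
\]
For $\lambda\in\Lambda^n$ and $f\in R_d$ with $d>0$, define an analytic function on $G$ by
\[
\delta_\lambda f=\frac1d\sum_s\lambda_sz_s\frac{\partial f}{\partial z_s}.
\]

Let $d,e>0$, $a\in\frac1d\bZ^n/\bZ^n$ and $b\in\frac1e\bZ^n/\bZ^n$. We write $P(a,b)$ for the set of pairs $(u,v)\in(a+\bZ^n)\times(b+\bZ^n)$ modulo simultaneous translation by $\bZ^n$, and attach to each pair the quantities
\begin{equation}\label{eq:wA}
w=\frac{du+ev}{d+e},\qquad A=\frac{de}{2(d+e)}\,|u-v|^2.
\end{equation}

\begin{lem}\label{lem:theta}
With this notation,
\begin{align}
\theta_{e,b}\,\theta_{d,a}&=\sum_{P(a,b)}q^{A}\,\theta_{d+e,w},\label{eq:product}\\
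\delta_\lambda(\theta_{e,b}\,\theta_{d,a})-(\delta_\lambda\theta_{e,b})\,\theta_{d,a}&=\sum_{P(a,b)}\big(\lambda\cdot(w-v)\big)\,q^{A}\,\theta_{d+e,w}.\label{eq:derivative}
\end{align}
\end{lem}

\begin{proof}
Since $d|u|^2+e|v|^2=2A+(d+e)|w|^2$, the term of $\theta_{e,b}\theta_{d,a}$ indexed by $(u,v)$ is $q^Aq^{(d+e)|w|^2/2}z^{(d+e)w}$. On the left of \eqref{eq:derivative} this term is multiplied by $\lambda\cdot w-\lambda\cdot v$. Translating $u$ and $v$ by $m\in\bZ^n$ translates $w$ by $m$, and fixes $A$ and $w-v$. Summing over $m$ gives both formulae.
\end{proof}

\subsection{The derived category}
Let $R=\bigoplus_{d\geq0}R_d=\Lambda\oplus R_+$. Since $\cO(1)$ is ample, $X=\Proj R$. A graded $R$-module $N$ defines a quasi-coherent sheaf $\widetilde N$, whose sections over $X_f=\{f\neq0\}$, for homogeneous $f\in R_+$, are the elements of degree zero in $N[f^{-1}]$. The functor $N\mapsto\widetilde N$ is exact, depends only on the part of $N$ in large degrees, and takes $\bigoplus_dR_{d+k}$ to $\cO(k)$.

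The canonical bundle of $X$ is trivial. By Riemann-Roch on $E$ and the K\"unneth formula, $H^*(X,\cO)$ is the exterior algebra on the $n$-dimensional space $H^1(X,\cO)$, and
\begin{equation}\label{eq:dim}
\dim\Ext^*(\cO(i),\cO(j))=
\begin{cases}|i-j|^n&\text{if }i\neq j,\\ 2^n&\text{if }i=j.\end{cases}
\end{equation}
We regard $D^b(X)$ as the full subcategory of $D(\QCoh X)$ formed by complexes with bounded coherent cohomology. The next two results hold on any smooth projective variety.

\begin{thm}[{\cite[Theorem 4]{Or}}]\label{thm:orlov}
The powers of an ample line bundle split-generate $D^b(X)$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.1]{BV}}]\label{thm:bv}
Let $H$ be a contravariant linear cohomological functor from $D^b(X)$ to vector spaces, with $\sum_p\dim H(C[p])<\infty$ for every object $C$. Then $H$ is representable.
\end{thm}

\section{The mirror functor}

\subsection{Triangles}
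For $k\in\bZ$, let $L_k\subset T^{2n}$ be the image of the plane $\ell_k=\{y=-kx\}$. We grade it by giving each of its $n$ factors the angle $-\arctan k$, and use the spin structure defined by a constant frame. As $\pi_2(T^{2n},L_k)=0$, we may take $J_{L_k}$ to be the standard complex structure.

For $i\neq j$, the tori $L_i$ and $L_j$ meet transversely. We label the intersection points by their $x$-coordinates, which run through $\frac1{j-i}\bZ^n/\bZ^n$. As generators of $CF^*(L_i,L_j)$ they all have degree $0$ if $i<j$, and degree $n$ if $i>j$. Together with (F1) and \eqref{eq:dim}, this gives
\begin{equation}\label{eq:samedim}
\dim HF^*(L_i,L_j)=\dim\Ext^*(\cO(i),\cO(j))\qquad\text{for all }i,j.
\end{equation}
For pairs $(L_i,L_j)$ with $i\neq j$, and triples $(L_i,L_j,L_k)$ with $i<j<k$, we use the standard complex structure and no perturbation. The strips are then constant, and hence regular, because two transverse affine planes meet only once. The triangles are as follows.

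\begin{lem}\label{lem:triangles}
Let $i<j<k$, and put $d=j-i$ and $e=k-j$. The holomorphic triangles with boundary on $(L_i,L_j,L_k)$ and inputs $a\in L_i\cap L_j$, $b\in L_j\cap L_k$ are regular, and are in bijection with $P(a,b)$. The triangle indexed by $(u,v)$ has output $w$ and area $A$, as in \eqref{eq:wA}. The integral of $dx$ along its edge on $L_k$, from $b$ to the output, is $w-v$. The signs of the generators can be chosen so that all these triangles count positively.
\end{lem}

\begin{proof}
Lift a triangle to $\bC^n$ so that its edge on $L_j$ lies in $\ell_j$. The inputs lift to points $p_1=(u,-ju)$ and $p_2=(v,-jv)$, and $(u,v)$ is well-defined in $P(a,b)$. The other two edges lie in the planes $y=-ix-du$ and $y=-kx+ev$. These meet at a point $p_0$ with $x$-coordinate $w$, which gives the output and the integral of $dx$.

Conversely, fix $(u,v)$. Finding a triangle with boundary on these three planes is an inhomogeneous linear problem. Its linear part is the operator $\bar\partial$ on the three-punctured disc with constant boundary conditions $(\ell_i,\ell_j,\ell_k)$. This has index zero, since all three corners have degree zero. An element of its kernel has zero area by Stokes' theorem, because $x\cdot dy-y\cdot dx$ vanishes on linear Lagrangian subspaces, and is therefore zero. So the operator is invertible: there is exactly one triangle, and it is regular. By Stokes' theorem again, its area is that of the straight triangle with the same corners, namely
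\[
\tfrac12\,\omega(p_2-p_1,\,p_0-p_1)=\tfrac d2\,(v-u)\cdot(w-u)=A.
\]

The sign of a rigid polygon is determined by its linearised operator, the brane data along its boundary, and the trivialisations of the orientation lines at its corners \cite[Sections 11 and 12b]{Se08}. Our brane data are translation-invariant. If we trivialise the orientation lines in the same way at all points of each $L_i\cap L_j$, the sign is therefore a number $\sigma_{ijk}$ depending only on $i,j,k$. Identify
\begin{equation}\label{eq:identify}
CF^*(L_i,L_j)=R_{j-i},\qquad a\mapsto\theta_{j-i,a}\qquad(i<j).
\end{equation}
By \eqref{eq:product}, $\mu^2$ is $\sigma_{ijk}$ times multiplication in the domain $R$. Associativity gives $\sigma_{ijk}\sigma_{ikl}=\sigma_{jkl}\sigma_{ijl}$ for $i<j<k<l$. By induction on $j-i$, reverse the generators of $CF^*(L_i,L_{j+1})$ if necessary to make $\sigma_{i,j,j+1}=1$. Taking $l=k+1$ now gives $\sigma_{ijk}=\sigma_{i,j,k+1}$, so all the signs are positive.
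\end{proof}

Thus, along increasing sequences of indices, \eqref{eq:identify} turns $\mu^2$ into multiplication in $R_+$. Along such sequences $\mu^r=0$ for $r\neq2$, since its output would have degree $2-r\neq0$.

\subsection{From modules to sheaves}
For an $\sF$-module $\sM$, put
\[
\Gamma\sM=\bigoplus_{d>0}\sM(L_{-d}).
\]
This is a complex with an additional grading by $d$. By the preceding paragraph, the structure maps of $\sM$ along increasing sequences of indices make $\Gamma\sM$ a graded $A_\infty$-module over the non-unital ring $R_+$. In particular, each cohomology group $H^p(\Gamma\sM)$ is a graded $R$-module.

\begin{prop}\label{prop:functor}
There is an exact $\Lambda$-linear functor $\Psi\colon H^0(\Mod(\sF))\to D(\QCoh X)$ whose cohomology sheaves are given, naturally in $\sM$, by
\begin{equation}\label{eq:cohomology}
\cH^p(\Psi\sM)=H^p(\Gamma\sM)^{\sim}.
\end{equation}
It satisfies $\Psi(L_k)\cong\cO(k)$ for all $k\in\bZ$.
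\end{prop}

\begin{proof}
We turn $\Gamma\sM$ into a complex of honest graded $R$-modules by the usual bar construction \cite{Ke},
\[
B\sM=\bigoplus_{r\geq0}\Gamma\sM\otimes R_+[1]^{\otimes r}\otimes R.
\]
This is a $dg$-functor of $\sM$, so $\Psi\sM=(B\sM)^\sim$ defines an exact functor. Filter $B\sM$ by the number of factors lying in $R_+$, including the last factor. The bottom piece is $\Gamma\sM\otimes1$, and every other graded piece is the cone of an identity map. Hence $m\mapsto m\otimes1$ is a natural quasi-isomorphism $\Gamma\sM\to B\sM$. It is $R$-linear on cohomology: for a cocycle $m$ and $f\in R_+$, the differential of $m\otimes f\otimes1$ is $\pm(mf\otimes1-m\otimes f)$. This proves \eqref{eq:cohomology}.

For large $d$, the complex $CF^*(L_{-d},L_k)$ is $R_{d+k}$, placed in cohomological degree zero, and $R$ acts by multiplication. So the only cohomology sheaf of $\Psi(L_k)$ is $\cH^0=\cO(k)$.
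\end{proof}

\section{Local systems and full faithfulness}

\subsection{First order deformations}
We now count the same triangles again, weighted by a local system.

\begin{prop}\label{prop:H1}
The map $\Psi\colon HF^1(L_0,L_0)\to H^1(X,\cO)$ is surjective.
\end{prop}

\begin{proof}
For $\lambda\in\Lambda^n$, define a module $\sM_\lambda$ by
\[
\sM_\lambda(K)=CF^*(K,L_0)\otimes\Lambda[\epsilon]/\epsilon^2 .
\]
Its structure maps are those of the Yoneda module of $L_0$, with each polygon given the extra weight $1+\epsilon\int_\gamma\lambda\cdot dx$. Here $\gamma\subset L_0$ is the edge which runs from the module input to the output. The weight is constant in families and multiplicative under breaking, so the module equations hold. Geometrically, $\sM_\lambda$ is $L_0$ with a unipotent local system of rank two.

The coefficient of $\epsilon$ in these structure maps is a closed degree one endomorphism of the Yoneda module of $L_0$, and $\sM_\lambda$ is its shifted cone. By the Yoneda lemma we obtain a class $t_\lambda\in HF^1(L_0,L_0)$, linear in $\lambda$, and an exact triangle
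\[
L_0\xrightarrow{\ \epsilon\ }\sM_\lambda\longrightarrow L_0\xrightarrow{\ t_\lambda\ }L_0[1].
\]
Since $\dim H^1(X,\cO)=n$, it suffices to show that $\Psi(t_\lambda)=0$ implies $\lambda=0$.

The module $N=\Gamma\sM_\lambda=R_+\oplus\epsilon R_+$ lies in cohomological degree zero. By Lemma \ref{lem:triangles}, the triangle $(u,v)$ has extra weight $1+\epsilon\lambda\cdot(w-v)$. Lemma \ref{lem:theta} therefore shows that a homogeneous element $r\in R$ acts on homogeneous elements of $N$ by
\[
(f+\epsilon g)\cdot r=fr+\epsilon\big(gr+\delta_\lambda(fr)-(\delta_\lambda f)\,r\big).
\]
Consequently the map
\[
\tau(f+\epsilon g)=g-\delta_\lambda f,
\]
from $N$ to the analytic functions on $G$, is $R$-linear.

Suppose that $\Psi(t_\lambda)=0$. Then the image of the triangle splits, so by \eqref{eq:cohomology} the projection $\widetilde N\to\cO$ takes some global section $s$ to $1$. Cover $X$ by finitely many sets $X_f$. After replacing each $f$ by a power, we may write $s=(f+\epsilon g)/f$ on $X_f$, with $g$ of the same degree as $f$. Since $\tau$ is $R$-linear, the functions
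\[
h=\frac{g-\delta_\lambda f}{f}
\]
agree on overlaps, and define an analytic function $h$ on all of $G$. The ratio $g/f$ is invariant under $z\mapsto q^mz$, whereas differentiating \eqref{eq:auto} shows that $(\delta_\lambda f)/f$ changes by $-\lambda\cdot m$. Hence
\[
h(q^mz)-h(z)=\lambda\cdot m\qquad\text{for all }m\in\bZ^n.
\]
The Laurent series on the left has no constant term. Therefore $\lambda=0$.
\end{proof}

\subsection{Duality}
Let $\cA\subset D^\pi\sF$ be the subcategory split-generated by the $L_k$.

\begin{thm}\label{thm:embedding}
The functor $\Psi$ restricts to an equivalence $\cA\to D^b(X)$.
\end{thm}

\begin{proof}
Say that $L_i$ is \emph{detected} if $\Psi$ is non-zero on the line $HF^n(L_i,L_i)$. By (F2), every non-zero homogeneous element of $HF^*(L_i,L_j)$ or $HF^*(L_j,L_i)$ is a factor of a generator of this line. So if $L_i$ is detected, then $\Psi$ is injective on both groups for every $j$. By \eqref{eq:samedim} it then maps them isomorphically to the corresponding $\Ext$ groups.

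The ring $H^*(X,\cO)$ is generated in degree one, so by Proposition \ref{prop:H1} the image of $HF^n(L_0,L_0)$ is $H^n(X,\cO)\neq0$. Thus $L_0$ is detected. For any $k$, Serre duality provides a degree $p$ and classes
\[
\alpha\in\Ext^p(\cO(k),\cO),\qquad\beta\in\Ext^{n-p}(\cO,\cO(k)),\qquad\beta\alpha\neq0 .
\]
Both classes lie in the image of $\Psi$, because $L_0$ is detected. So does their product, and hence $L_k$ is detected.

We have shown that $\Psi$ is an isomorphism on every $HF^*(L_i,L_j)$. By the five lemma it is fully faithful on $\cA$. Since idempotents split in $\cA$, its essential image is the subcategory split-generated by the $\cO(k)$, which is $D^b(X)$ by Theorem \ref{thm:orlov}.
\end{proof}

\section{Homological mirror symmetry for the 4-torus}

\subsection{Split-generation}
It remains to show that $\cA$ contains every brane. The following criterion holds in all dimensions.

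\begin{lem}\label{lem:dichotomy}
If $L$ is a brane and $HF^*(L_k,L)\neq0$ for some $k$, then $L\in\cA$.
\end{lem}

\begin{proof}
By (F1) and Theorems \ref{thm:embedding} and \ref{thm:bv}, the restriction of $\Hom(-,L)$ to $\cA$ is represented by an object $L'\in\cA$, which is non-zero by hypothesis. Complete the universal morphism to an exact triangle
\[
L'\longrightarrow L\longrightarrow L''\longrightarrow L'[1].
\]
Then $\Hom^*(L_j,L'')=0$ for all $j$. By (F2), extended to $D^\pi\sF$, we also have $\Hom^*(L'',L_j)=0$ for all $j$. Hence the last arrow of the triangle vanishes, and $L\cong L'\oplus L''$. But $HF^0(L,L)=\Lambda$, so $L$ is indecomposable and $L''=0$.
\end{proof}

\subsection{The proof}\label{subsec:proof}
Now let $n=2$.

\begin{lem}\label{lem:essential}
Every brane $L\subset T^4$ has non-zero class in $H_2(T^4;\bQ)$.
\end{lem}

\begin{proof}
Suppose $[L]=0$. Then $\chi(L)=-[L]^2=0$, so $L$ is a torus. Its class in $H_2(T^4;\bZ)=\bigwedge^2\bZ^4$ is the wedge product of the images of two generators of $\pi_1(L)$. These images are therefore dependent, and lie in $\bZ\gamma$ for some non-zero $\gamma\in\bZ^4$. So $L$ lifts to a closed Lagrangian in $W=\bR^4/\bZ\gamma$.

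Choose $\nu\in\bR^4\setminus\bR\gamma$ with $\omega(\nu,\gamma)=0$. The linear function $\omega(\nu,\cdot)$ descends to $W$, and its Hamiltonian flow is translation along $\nu$. This flow eventually displaces the lift of $L$, and still does so if the Hamiltonian is cut off outside a large compact set. As $\pi_2(W)=0$, Theorem \ref{thm:gromov} gives a non-constant holomorphic disc for the lift of $J_L$. Its projection to $T^4$ contradicts the definition of a brane.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hms}]
For a symmetric integer matrix $S=\left(\begin{smallmatrix}a&b\\ b&c\end{smallmatrix}\right)$, let $K_S$ be the linear Lagrangian torus $\{y=Sx\}$, with any brane structure. The intersection number $[L_k]\cdot[K_S]=\pm\det(S+kI)$ is non-zero for large $k$. So $K_S\in\cA$, by (F1) and Lemma \ref{lem:dichotomy}.

Let $\xi_1,\xi_2,\eta_1,\eta_2\in H_1(T^4)$ be the classes of the $x_1,x_2,y_1,y_2$-axes. Up to orientation,
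\[
[K_S]=\xi_1\wedge\xi_2+a\,\eta_1\wedge\xi_2+b\,(\xi_1\wedge\eta_1-\xi_2\wedge\eta_2)+c\,\xi_1\wedge\eta_2+(ac-b^2)\,\eta_1\wedge\eta_2 .
\]
The functions $1,a,b,c,ac-b^2$ are linearly independent on $\bZ^3$. Hence the $[K_S]$ span the five-dimensional subspace $V\subset H_2(T^4;\bQ)$ on which $[\omega]$ vanishes. Since $[\omega]^2\neq0$, the intersection form is non-degenerate on $V$.

Let $L$ be any brane. Its class lies in $V$ and is non-zero by Lemma \ref{lem:essential}, so $[K_S]\cdot[L]\neq0$ for some $S$. Then $HF^*(K_S,L)\neq0$. As $K_S\in\cA$, this forces $HF^*(L_k,L)\neq0$ for some $k$, and $L\in\cA$ by Lemma \ref{lem:dichotomy}. Thus $\cA=D^\pi\sF(T^4)$, and Theorem \ref{thm:embedding} gives the equivalence.
\end{proof}

\begin{rem}
The equivalence is induced by an $A_\infty$-functor, and takes the section $L_0$ to $\cO$. A suitably graded fibre $\{x=\mathrm{const}\}$ meets each $L_k$ once, in degree zero. Its image is therefore a coherent sheaf with Hilbert polynomial $1$, that is, the skyscraper sheaf of a point, just as in \cite{AS}.
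\end{rem}

\appendix
\section{Higher-dimensional tori}

In general, one can replace Section \ref{subsec:proof} by an appeal to the diagonal. The idea is that of \cite{AS}, but Lemma \ref{lem:dichotomy} lets us apply it at the level of Floer cohomology groups. Theorem \ref{thm:hms} does not depend on this Appendix.

Let $p\mapsto\bar p$ be the anti-symplectic involution $(x,y)\mapsto(x,-y)$ of $T^{2n}$, and let $\Delta=\{(\bar p,p)\}$, a linear Lagrangian torus in $T^{2n}\times T^{2n}=T^{4n}$. Conjugates and products of branes are again branes, for the conjugate and product almost complex structures. We quote two standard isomorphisms, the second of which holds for suitable gradings and spin structures on $\Delta$ and $\bar L$:
\begin{align}
HF^*(K_1\times K_2,\,K_1'\times K_2')&\cong HF^*(K_1,K_1')\otimes HF^*(K_2,K_2'),\label{eq:kunneth}\\
HF^*(\Delta,\,\bar L\times L)&\cong HF^*(L,L).\label{eq:fold}
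\end{align}
The first comes from using split Floer data, and the second from folding a strip along its middle line; see \cite{WW}, and \cite{WWo} for the signs.

\begin{proof}[Proof of Corollary \ref{cor:high}]
In $T^{4n}$ the role of $L_k$ is played by $L_k\times L_k$. The linear tori $\Delta$ and $L_1\times L_1$ are transverse, so their intersection number is non-zero. By (F1) and Lemma \ref{lem:dichotomy}, $\Delta$ is split-generated by the $L_k\times L_k$.

Let $L\subset T^{2n}$ be a brane. By \eqref{eq:fold} and (F1), $HF^*(\Delta,\bar L\times L)\neq0$. Hence $HF^*(L_k\times L_k,\bar L\times L)\neq0$ for some $k$, and \eqref{eq:kunneth} gives $HF^*(L_k,L)\neq0$. So $L\in\cA$ by Lemma \ref{lem:dichotomy}, and Theorem \ref{thm:embedding} completes the proof.
\end{proof}

\end{document}
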